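\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Leech}{\mathbb L}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\tO}{\widetilde O^{+}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
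\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ob}{ob}

\title[A derived Mukai theorem]{A Derived Mukai Theorem for Hyperk\"ahler Manifolds of $K3^{[n]}$ Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $n\geq2$. We prove that every subgroup of the Conway group $\Co_0$ whose fixed lattice has rank at least three acts faithfully by symplectic autoequivalences on the derived category of a complex projective manifold of $K3^{[n]}$ type. These are exactly the finite groups that admit an action of Leech type, as predicted by Volpato's classification of symmetries of sigma models. In particular, the Mathieu group $M_{22}$ acts on the derived category of the Hilbert scheme of $n$ points on a complex K3 surface, although it has no nontrivial action on the Mukai lattice of the surface or on the second cohomology lattice of the Hilbert scheme. The actions are constructed in positive characteristic. At a supersingular prime the fixed lattice becomes indefinite, and the group can be conjugated to one that comes from the K3 surface. We then lift the Fourier--Mukai kernels, together with their relations, to characteristic zero.
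\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Mukai \cite{Mukai} showed that a finite group acts faithfully and symplectically on a complex K3 surface exactly when it embeds in $M_{23}$ with at least five orbits on $24$ points. This theorem has been extended in two directions. Both extensions are phrased in terms of the positive-definite Leech lattice $\Leech$ and the group $\Co_0=O(\Leech)$.

The first concerns symplectic automorphisms of manifolds of $K3^{[n]}$ type. Let $S$ be the coinvariant lattice of a subgroup of $\Co_0$, and let $\ell(A_S)$ be the length of its discriminant group. Huybrechts \cite{Huybrechts} and Mongardi \cite{Mongardi} realized $S$, for some $n$, whenever $\rk S\leq20$ and $\rk S+\ell(A_S)<24$. Fu, Wang, and Zheng \cite{FWZ} recently proved Mongardi's conjecture that these conditions are necessary; they report an independent proof by Brandhorst and Muller.

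The second concerns derived categories of K3 surfaces. Following work of Gaberdiel, Hohenegger, and Volpato on sigma models \cite{GHV}, Huybrechts \cite[Theorem~0.1]{Huybrechts} determined the groups of symplectic autoequivalences that fix a stability condition in Bridgeland's component. They are the subgroups of $\Co_0$ whose fixed lattice has rank at least four.

This paper treats the common generalization: finite groups of autoequivalences of $D^b(X)$, where $X$ is a complex projective manifold of $K3^{[n]}$ type and $n\geq2$. By work of Taelman \cite{Taelman} and Beckmann \cite{Beckmann}, there is a representation by Hodge isometries
\[
 \rho:\Aut(D^b(X))\longrightarrow O(\Lambda_X),\qquad \Lambda_X\simeq\II_{4,20}\oplus\langle2-2n\rangle .
\]
An autoequivalence is symplectic if its image fixes $H^{2,0}(X)$ pointwise.

\begin{definition}\label{def:leech}
A finite group $G\subset O(\Lambda_X)$ is \emph{of Leech type} if it acts trivially on the discriminant group of $\Lambda_X$, and its coinvariant lattice $S_G(\Lambda_X)$ is negative definite and has no vector of norm $-2$. A finite subgroup of $\Aut(D^b(X))$ is of Leech type if $\rho$ maps it isomorphically onto such a group.
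\end{definition}

Groups of autoequivalences of Leech type are symplectic. The condition is the one shared by the two settings above. It holds for Huybrechts's groups, with the Mukai lattice in place of $\Lambda_X$, and it holds for every finite group of symplectic automorphisms of $X$ \cite{Mongardi,FWZStable}.

Volpato \cite{Volpato} classified, under assumptions from string theory, the symmetry groups of sigma models of $K3^{[n]}$ type. He found the subgroups of $\Co_0$ whose fixed lattice has rank at least \emph{three}, and suggested that this should have a counterpart for derived categories. Our main result provides it.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $G$ be a finite group. The following are equivalent.
\begin{enumerate}
\item $G$ is isomorphic to a subgroup of Leech type of $\Aut(D^b(X))$ for some complex projective manifold $X$ of $K3^{[n]}$ type.
\item $G$ is isomorphic to a subgroup of $\Co_0$ whose fixed lattice has rank at least $3$.
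\end{enumerate}
For $G\subset\Co_0$ as in \textup{(2)}, one can take $X=Y^{[n]}$ with $Y$ a K3 surface of Picard number $20$, in such a way that $S_G(\Lambda_X)\simeq S_G(\Leech)(-1)$ as $G$-lattices.
\end{theorem}

The implication (1)$\Rightarrow$(2) is the lattice argument of \cite{GHV,Volpato}. When the fixed lattice has rank at least four, (2)$\Rightarrow$(1) follows from Huybrechts's theorem and Ploog's construction of autoequivalences of Hilbert schemes \cite{Ploog}. In rank three the coinvariant lattice has rank $21$, which is too large for the Mukai lattice of a K3 surface and for $H^2(X,\Z)$. Thus neither of the known sources of finite groups is available, and new groups appear.

\begin{corollary}\label{cor:simple}
For every $n\geq2$, each of the simple groups $M_{22}$, $M_{11}$, $A_8$, $U_3(5)$, and $U_4(3)$ acts faithfully by symplectic autoequivalences on $D^b(Y^{[n]})$ for some complex projective K3 surface $Y$.
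\end{corollary}

Theorem~\ref{thm:main} is deduced from a realization theorem for a given Hilbert scheme. Individual Hodge isometries were lifted to autoequivalences in \cite{Taelman,Beckmann}. Since $\ker\rho$ is large, the difficulty is to choose lifts that satisfy the relations of a finite group.

\begin{theorem}\label{thm:realization}
Let $Y$ be a complex K3 surface of Picard number $20$ and let $X=Y^{[n]}$, $n\geq2$. Let $G\subset O(\Lambda_X)$ be a group of Hodge isometries of Leech type, with coinvariant lattice $S$. Suppose that $\rk S+\ell(A_S)\leq24$ and that the projection $\Lambda_X\to S^\vee$ is surjective. Then there is a homomorphism $G\to\Aut(D^b(X))$ whose composition with $\rho$ is the inclusion of $G$.
\end{theorem}

For $n\geq15$, the bounds of \cite{FWZ} on minimum norms in discriminant classes show that the surjectivity follows from the absence of numerical walls; see Corollary~\ref{cor:walls}.

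The proof rests on a change of signature. An isometry induced from $Y$ fixes a vector $\tilde\delta\in\Lambda_X$ of norm $2-2n$. If $\rk S=21$, the fixed lattice of $G$ is positive definite, so no conjugate of $G$ fixes $\tilde\delta$. We reduce $X$ modulo a large supersingular prime $p$. The lattice $\Lambda_X$, of signature $(4,21)$, is then replaced by a lattice of signature $(2,23)$ which agrees with it at every finite prime other than $p$. The fixed lattice is now indefinite, and strong approximation produces an invariant vector in the orbit of $\tilde\delta$. After conjugation, $G$ acts on the Mukai lattice of the supersingular K3 surface, where stability conditions provide a lift. Undoing the conjugation gives an action on the reduction of $X$. Finally, $X$ has so many line bundles that they detect every obstruction to lifting this action to characteristic zero.

That groups such as $M_{22}$ act on supersingular K3 surfaces in small characteristic is well known \cite{DolgachevKeum}. Lifting Fourier--Mukai kernels with the help of determinants goes back to \cite{LOpartners,HLT}, and a cohomological approach is developed in \cite{Rienks}.

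We make two remarks on the scope of the results. An action always means a homomorphism to the group of isomorphism classes of autoequivalences. Also, we do not classify the finite subgroups that are not of Leech type, such as the one generated by the sign involution of $D^b(Y^{[n]})$, and we make no claim about invariant stability conditions on $X$.

Section~\ref{sec:prelim} collects the facts on lattices and on $\Lambda_X$ that we use. Section~\ref{sec:charp} constructs autoequivalences in characteristic $p$, and Section~\ref{sec:lifting} lifts them. The theorems and their corollaries are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states known results.

\subsection{Lattices}

All lattices are even and nondegenerate. We write $A_L=L^\vee/L$ for the discriminant group of $L$, $q_L$ for its quadratic form, and $\ell(A_L)$ for its minimal number of generators. The hyperbolic plane is $U$, and $\II_{a,b}$ is the indefinite even unimodular lattice of signature $(a,b)$. A root is a vector of norm $-2$. If $G$ acts on $L$, then $L^G$ is the fixed lattice and $S_G(L)=(L^G)^\perp$ is the coinvariant lattice. We use gluing along discriminant groups as in \cite[\S\S1.4--1.6]{Nikulin}.

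\begin{lemma}\label{lem:nikulin}
\begin{enumerate}
\item Let $a,b\geq0$. A finite quadratic form is the discriminant form of a lattice of signature $(a+4,b)$ if and only if it is that of a lattice of signature $(a,b+4)$.
\item Lattices with the same rank, determinant, and discriminant form are isometric over $\Z_l$ for every prime $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions of \cite[Theorem~1.10.1]{Nikulin} involve the signature $(t_+,t_-)$ only through $t_++t_-$, the residue of $t_+-t_-$ modulo $8$, and the parity of $t_-$. This gives (1). Part (2) is \cite[Corollary~1.9.3]{Nikulin}.
\end{proof}

Let $G\subset O(\Lambda_X)$ be of Leech type, with coinvariant lattice $S$. Every element of $S^\vee$ is the projection of some $x\in\Lambda_X^\vee$, and $gx-x\in\Lambda_X\cap S_\Q=S$. Hence $G$ acts trivially on $A_S$. The Leech embedding lemma \cite{GHV,MarquandMuller,Zheng}, in the form \cite[Lemma~2.2]{FWZ}, therefore gives the following.

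\begin{lemma}\label{lem:embedding}
If $\rk S+\ell(A_S)\leq24$, there is an embedding $G\subset\Co_0$ such that $S\simeq S_G(\Leech)(-1)$ as $G$-lattices.
\end{lemma}

For $L$ of signature $(2,m)$, let $\tO(L)$ be the group of isometries that act trivially on $A_L$ and preserve the orientation of positive planes. If $e\in L$ is isotropic and $a\in e^\perp$, the Eichler transvection is
\[
 t(e,a):x\longmapsto x-(a,x)e+(e,x)a-\tfrac12a^2(e,x)e .
\]

\begin{lemma}[{\cite[Propositions~3.3 and~3.4]{GHS}}]\label{lem:eichler}
Let $L=U\oplus L_1$ have signature $(2,m)$, where $L_1$ contains a hyperbolic plane and $\ell(A_L)\leq\rk L-6$. Let $e,f$ be the standard basis of $U$.
\begin{enumerate}
\item The group $\tO(L)$ is generated by the transvections $t(e,a)$ with $a\in L_1$ and the reflection in $e-f$.
\item Let $x,y\in L$ be primitive vectors of the same norm with $(x,L)=(y,L)=d\Z$ and $x\equiv y\pmod{dL}$. Then $x$ and $y$ lie in the same $\tO(L)$-orbit.
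\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Chapter~9, Theorem~1.5]{Cassels}}]\label{lem:cassels}
Let $L$ be an indefinite lattice of rank at least $4$, and let $c\neq0$ be an integer. Suppose that for each prime $l$ there is $x_l\in L\otimes\Z_l$ of norm $c$. Then there is $x\in L$ of norm $c$, and $x$ can be chosen arbitrarily close to $x_l$ for all $l$ in a given finite set.
\end{lemma}

\subsection{The extended Mukai lattice}\label{sec:extended}

We follow \cite{Taelman,Beckmann}. Let $X$ be a complex projective manifold of $K3^{[n]}$ type. Extend the Beauville--Bogomolov--Fujiki form to
\[
 \widetilde H=\Q\alpha\oplus H^2(X,\Q)\oplus\Q\beta,
\]
where $\alpha,\beta$ are isotropic, orthogonal to $H^2(X,\Q)$, and $(\alpha,\beta)=-1$. For $\lambda,\mu\in H^2(X,\Q)$, put $e_\lambda(\alpha)=\lambda$, $e_\lambda(\mu)=(\lambda,\mu)\beta$, and $e_\lambda(\beta)=0$. The isometries $B_\lambda=\exp(e_\lambda)=t(-\beta,\lambda)$ commute with each other. Choose $\delta\in H^2(X,\Z)$ of norm $2-2n$ and divisibility $2n-2$, and write $\tilde x=B_{-\delta/2}(x)$. Beckmann's lattice is
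\[
 \Lambda_X=B_{-\delta/2}\bigl(\Z\alpha\oplus H^2(X,\Z)\oplus\Z\beta\bigr).
\]

Let $\SH\subset H^*(X,\Q)$ be the subalgebra generated by $H^2(X,\Q)$. There is an embedding
\[
 \psi:\SH\longrightarrow\Sym^n\widetilde H,\qquad
 \lambda_1\cdots\lambda_j\longmapsto e_{\lambda_1}\cdots e_{\lambda_j}(\alpha^n/n!),
\]
where the $e_\lambda$ act as derivations. Let $\pi:\Sym^n\widetilde H\to\SH$ be the orthogonal projection. For $E\in D^b(X)$, let $\bar v(E)$ be the orthogonal projection of its Mukai vector to $\SH$. If $L_\lambda$ is the line bundle of class $\lambda$, then by \cite[\S\S3--4]{Beckmann}
\begin{equation}\label{eq:vector}
 \bar v(L_\lambda)=\pi\bigl(w(\lambda)^n/n!\bigr),\qquad
 w(\lambda)=\alpha+\lambda+\Bigl(\frac{n+3}4+\frac{\lambda^2}2\Bigr)\beta .
\end{equation}

We say that an autoequivalence $\Phi$ \emph{has type} $h\in O(\widetilde H)$ if its cohomological action $\Phi^H$ preserves $\SH$ and $\psi\circ\Phi^H=\Sym^n(h)\circ\psi$ on $\SH$. Types are compatible with composition and inversion, and $-\otimes L_\lambda$ has type $B_\lambda$. If $\Phi$ has type $h$ and $\det h=1$, then $\rho(\Phi)=h$ \cite[\S2.3]{Beckmann}.

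\begin{lemma}\label{lem:rank}
Suppose that $\Phi$ has type $h$, and write $h(w(\lambda))=a\alpha+\mu+b\beta$. Then $\Phi(L_\lambda)$ has rank $a^n$ and first Chern class $a^{n-1}\mu$.
\end{lemma}

\begin{proof}
The maps $\Phi^H$ and $\Sym^n(h)$ are isometries preserving $\SH$ and $\psi(\SH)$, so they commute with the orthogonal projections. Thus $\bar v(\Phi L_\lambda)=\pi(x^n/n!)$ with $x=h(w(\lambda))$. The components of $x^n/n!$ in degrees $0$ and $2$ are $\psi(a^n)$ and $\psi(a^{n-1}\mu)$.
\end{proof}

\subsection{Hilbert schemes}\label{sec:hilbert}

Let $X=Y^{[n]}$ for a projective K3 surface $Y$, and let $2\delta$ be the class of the exceptional divisor. Then $\Lambda_X=H\oplus\Z\tilde\delta$, where $H=\Z\tilde\alpha\oplus H^2(Y,\Z)\oplus\Z\beta$. We identify $H$ with the Mukai lattice of $Y$ by $(r,\lambda,s)\mapsto r\tilde\alpha+\lambda+s\beta$.

The structure sheaf of the isospectral Hilbert scheme, a closed subscheme of $Y^n\times_{\Sym^nY}X$, defines the McKay equivalence
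\begin{equation}\label{eq:mckay}
 D^b_{\mathfrak S_n}(Y^n)\xrightarrow{\ \sim\ }D^b(X)
\end{equation}
of \cite{BKR,Haiman}, normalized as in \cite{Krug}. If $\Phi\in\Aut(D^b(Y))$ has kernel $\cK$, then $\cK^{\boxtimes n}$ with its permutation linearization defines, through \eqref{eq:mckay}, an autoequivalence $\Phi^{[n]}$ of $D^b(X)$. The map $\Phi\mapsto\Phi^{[n]}$ is a homomorphism \cite{Ploog}.

For $\lambda\in\NS(Y)$, the projection formula shows that $(-\otimes L_\lambda)^{[n]}$ is the twist by the corresponding line bundle on $X$, so it has type $B_\lambda$. Let $\mathsf T$ be the spherical twist in $\cO_Y$. By \cite[Theorem~7.4]{Beckmann},
\begin{equation}\label{eq:twist}
 \mathsf T^{[n]}\text{ has type equal to the reflection in the root }\tilde\alpha+\beta .
\end{equation}

\section{Autoequivalences in Characteristic \texorpdfstring{$p$}{p}}\label{sec:charp}

In Sections~\ref{sec:charp} and~\ref{sec:lifting}, $Y$ is a complex K3 surface of Picard number $20$ and $X=Y^{[n]}$.

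\subsection{Supersingular reduction}\label{sec:reduction}

The surface $Y$ and its line bundles are defined over a number field contained in $\CC$ \cite{ShiodaInose}. Spread out $Y$, $X$, a basis of $\Pic(X)\simeq\Z^{21}$, and the kernel of \eqref{eq:mckay} over a localization of its ring of integers. For a geometric fibre $Z$ of the model of $X$, put
\[
 HT^2(Z)=H^2(Z,\cO_Z)\oplus H^1(Z,T_Z)\oplus H^0(Z,\textstyle\bigwedge^2T_Z).
\]
For $\gamma=(\gamma_0,\gamma_1,\gamma_2)\in HT^2(Z)$ and $\lambda\in\Pic(X)$, define
\[
 f_\gamma(\lambda)=\gamma_0+\gamma_1\lrcorner\,c_1(\lambda)+\gamma_2\lrcorner\,c_1(\lambda)^2\in H^2(Z,\cO_Z),
\]
where $c_1(\lambda)\in H^1(Z,\Omega^1_Z)$. We regard $f_\gamma$ as a polynomial of degree at most $2$ in the $21$ coordinates of $\lambda$.

\begin{lemma}\label{lem:prime}
For infinitely many primes $p$, the model has a fibre $Y_0$, $X_0=Y_0^{[n]}$ over $k=\overline{\F}_p$ with the following properties.
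\begin{enumerate}
\item The K3 surface $Y_0$ has Picard number $22$.
\item The functor \eqref{eq:mckay} is an equivalence over the local ring at this prime, and hence for $Y_0$.
\item $H^1(X_0,\cO)=H^0(X_0,T_{X_0})=0$ and $\dim H^2(X_0,\cO)=1$.
\item The map $\gamma\mapsto f_\gamma$ is injective on $HT^2(X_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) holds above almost all primes that are inert in $\Q(\sqrt{\det\NS(Y)})$ \cite[Theorem~1]{Shimada}. Properties (2) and (3) hold over $\CC$, hence at almost all primes.

Over $\CC$ we have $\Pic(X)\otimes\CC=H^{1,1}(X)$. The symplectic form identifies $H^1(X,T_X)$ with $H^{1,1}(X)$ and $H^0(X,\bigwedge^2T_X)$ with $\CC$. Under these identifications, both contractions in $f_\gamma$ are nonzero multiples of the Beauville--Bogomolov--Fujiki form on $H^{1,1}(X)$. So (4) holds over $\CC$. After inverting finitely many primes, $\gamma\mapsto f_\gamma$ is a map of finite free modules whose formation commutes with base change. It is therefore injective on almost all fibres.
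\end{proof}

Fix such a prime $p>2n$, unramified in the number field and not dividing $\det\NS(Y)$. Let $W=W(k)$, and choose an embedding $W\subset\CC$ compatible with that of the number field. We obtain a smooth projective scheme $\cX$ over $W$ with fibres $X_0$ and $X$, and every $L_\lambda$ with $\lambda\in\Pic(X)$ extends to $\cX$.

For $l\neq p$, specialization identifies the $l$-adic cohomology rings of $X$ and $X_0$, compatibly with Chern classes; we suppress Tate twists. Fixing one such $l$, we define the type of an autoequivalence of $D^b(X_0)$ as in \S\ref{sec:extended}, with $\Q_l$-coefficients. Formula \eqref{eq:vector} and Lemma~\ref{lem:rank} remain valid on $X_0$. So does \eqref{eq:twist}, because the kernel of $\mathsf T^{[n]}$ is defined over $W$.

We have $\Pic(X_0)=\NS(Y_0)\oplus\Z\delta$ \cite{Fogarty}. Put
\begin{align*}
 \Lambda_0&=B_{-\delta/2}\bigl(\Z\alpha\oplus\Pic(X_0)\oplus\Z\beta\bigr)=N\oplus\Z\tilde\delta,\\
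 M&=B_{-\delta/2}\bigl(\Z\alpha\oplus\Pic(X)\oplus\Z\beta\bigr).
\end{align*}
Here $N=\Z\tilde\alpha\oplus\NS(Y_0)\oplus\Z\beta$ is the numerical Grothendieck group of $Y_0$, and $M$ is the lattice of Hodge classes in $\Lambda_X$. The signatures of $\Lambda_0$, $N$, and $M$ are $(2,23)$, $(2,22)$, and $(2,21)$. The Kummer sequence gives $\NS(Y_0)\otimes\Z_l=H^2(Y_0,\Z_l)$ for $l\neq p$, and $M\otimes\Z_p$ is unimodular. Hence
\begin{equation}\label{eq:local}
 \Lambda_0\otimes\Z_l=\Lambda_X\otimes\Z_l\quad(l\neq p),\qquad
 \Lambda_0\otimes\Z_p=(M\oplus M^\perp)\otimes\Z_p,
\end{equation}
where $M^\perp\subset\Lambda_0$ has rank $2$. It follows that $M\subset\Lambda_0$ and $\Pic(X)\subset\Pic(X_0)$ are primitive, and that $A_N$ is a $p$-group of length at most $2$. By \cite[Corollary~1.13.5]{Nikulin}, $\NS(Y_0)$ contains a hyperbolic plane. Thus Lemma~\ref{lem:eichler} applies to $N$ and to $\Lambda_0$, with $e=-\beta$ and $f=\tilde\alpha$. The generators in that lemma are the reflection in $\tilde\alpha+\beta$ and the $B_\lambda$, with $\lambda$ in $\NS(Y_0)$ or $\Pic(X_0)$ respectively.

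\subsection{Finite groups on the supersingular K3 surface}

Let $\mathcal P_0^+\subset N\otimes\CC$ be the set of vectors that are orthogonal to no root and whose real and imaginary parts span a positive plane, oriented like that of $\exp(i\omega)$ for $\omega$ ample. Let $\Stab^\dagger$ be the component of the space of numerical stability conditions on $D^b(Y_0)$ that contains the geometric chamber, in which all skyscraper sheaves are stable of the same phase.

\begin{proposition}[Bridgeland]\label{prop:bridgeland}
The central charge defines a covering $\Stab^\dagger\to\mathcal P_0^+$. The autoequivalences that preserve $\Stab^\dagger$ and act trivially on $N$ permute each fibre simply transitively. Moreover, $\mathsf T$ and the twists by line bundles preserve $\Stab^\dagger$.
\end{proposition}

\begin{proof}
Over $\CC$, the first two assertions are \cite[Theorem~1.1]{Bridgeland}. The proof in \cite[\S\S6--13]{Bridgeland} uses Riemann--Roch, Serre duality and its consequences for rigid and semirigid objects, the Hodge index theorem, and the description of the ample cone by $(-2)$-curves. These hold over $k$. It also uses two results proved by complex methods, which we supply for $Y_0$.

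The first is that, for a root $(r,\lambda,s)$ with $r>0$ and an ample divisor $\omega$, there is a $\mu_\omega$-semistable torsion-free sheaf with this Mukai vector. The triple $(Y_0,\omega,\lambda)$ lifts to a finite extension of $W$ \cite[Proposition~A.1]{LOpartners}. The sheaf exists on the geometric generic fibre by Yoshioka's theorem \cite[\S5]{Bridgeland}, and Langton's theorem \cite{Langton} gives one on $Y_0$.

The second is that an automorphism acting trivially on the Mukai lattice is the identity. Since $\NS(Y_0)$ spans the rational crystalline cohomology in degree two, this follows from \cite[Corollary~2.5]{Ogus}.

Twists by line bundles preserve the geometric chamber. By \cite[Proposition~11.2]{Bridgeland}, the root $(1,0,1)$ defines a wall of this chamber, given by the charges $\exp(B+i\omega)$ with $(B,\omega)=0$, $B$ small, and $\omega^2$ slightly less than $2$. At a general point $\sigma$ of this wall, \cite[Theorem~12.1]{Bridgeland} shows that, for one choice of sign, the objects $\mathsf T^{\pm1}(\cO_y)$ are all stable of the same phase. Then $\mathsf T^{\mp1}\sigma$ lies in the geometric chamber, so $\mathsf T$ preserves $\Stab^\dagger$.
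\end{proof}

The next statement follows from this exactly as its complex analogue does in \cite[\S1]{Huybrechts}.

\begin{proposition}\label{prop:surface}
Let $G'\subset O(N)$ be a finite group that acts trivially on $A_N$ and whose coinvariant lattice is negative definite and has no roots. Then $G'\subset\tO(N)$, and there is a homomorphism $G'\to\Aut(D^b(Y_0))$, $g\mapsto\Phi_g$, such that $\Phi_g$ acts on $N$ as $g$.
\end{proposition}

\begin{proof}
The space $N^{G'}\otimes\R$ contains positive planes, and no root is orthogonal to the whole space. A very general positive plane in it is therefore orthogonal to no root. So $G'$ fixes some $\Omega\in\mathcal P_0^+$, and $G'\subset\tO(N)$. Choose $\sigma\in\Stab^\dagger$ over $\Omega$.

By Lemma~\ref{lem:eichler}(1), each $g\in G'$ is induced by a word in $\mathsf T$ and twists by line bundles. This word preserves $\Stab^\dagger$ and sends $\sigma$ to a point over $\Omega$. By Proposition~\ref{prop:bridgeland}, there is then exactly one autoequivalence $\Phi_g$ that induces $g$ and fixes $\sigma$. Uniqueness gives $\Phi_g\Phi_h=\Phi_{gh}$.
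\end{proof}

\subsection{Passing to the Hilbert scheme}

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item Every $\theta\in\tO(\Lambda_0)$ is the type of an autoequivalence of $D^b(X_0)$.
\item If $\Phi\in\Aut(D^b(Y_0))$ acts on $N$ as $g\in\tO(N)$, then $\Phi^{[n]}$ has type $g\oplus\mathrm{id}$ on $\Lambda_0=N\oplus\Z\tilde\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generators of $\tO(\Lambda_0)$ are the types of $\mathsf T^{[n]}$ and of the twists by line bundles on $X_0$. This proves (1).

Statement (2) holds for $\mathsf T$ and for twists by line bundles. By Lemma~\ref{lem:eichler}(1), we may thus assume $g=1$. Let $\cK$ be the kernel of $\Phi$ on $V=Y_0\times Y_0$. The rational Chow motive of $Y_0$ is of Tate type \cite{Fakhruddin,FuLi}, so $K_0(V)_\Q=N_\Q\otimes N_\Q$. Hence $[\cK]-[\cO_\Delta]$ is torsion in $K_0(V)$.

Let $R_j$ be the rational Grothendieck group of $\mathfrak S_j$-equivariant coherent sheaves on $V^j$. Induction makes $R=\bigoplus_{j=0}^nR_j$ a commutative graded $\Q$-algebra, with products of degree greater than $n$ set to zero. An exact triangle $E'\to E\to E''$ gives an equivariant filtration of $E^{\boxtimes j}$ whose graded pieces are induced from $E'^{\boxtimes i}\boxtimes E''^{\boxtimes(j-i)}$. Therefore $E\mapsto\sum_j[E^{\boxtimes j}]$ defines a homomorphism from $K_0(V)$ to the multiplicative group $1+R_{>0}$. This group is torsion-free, so $[\cK^{\boxtimes n}]=[\cO_\Delta^{\boxtimes n}]$ in $R_n$. Convolving with the kernels of \eqref{eq:mckay} and of its inverse, we find that the kernel of $\Phi^{[n]}$ has the class of the diagonal in $K_0(X_0\times X_0)_\Q$. So $\Phi^{[n]}$ acts trivially on cohomology.
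\end{proof}

\section{Lifting to Characteristic Zero}\label{sec:lifting}

We show that an autoequivalence of $D^b(X_0)$ lifts to $\cX$ as soon as its type preserves $M$. For a scheme $\cZ$ over $W$, write $\cZ_m$ for its base change to $W_m=W/p^{m+1}$.

\subsection{Obstruction classes}

\begin{lemma}\label{lem:obstruction}
Let $\cZ$ be smooth and projective over $W$. Let $E$ be a perfect complex on $\cZ_m$, with restriction $E_0$ to $\cZ_0$.
\begin{enumerate}
\item There is a class $\ob(E)\in\Ext^2(E_0,E_0)$ that vanishes if and only if $E$ lifts to $\cZ_{m+1}$. If $F$ is a Fourier--Mukai functor between smooth projective $W$-schemes, then $\ob(F(E))=F(\ob(E))$.
\item If the trace $\Ext^2(E_0,E_0)\to H^2(\cZ_0,\cO)$ is injective and $\det E$ lifts to $\cZ_{m+1}$, then $E$ lifts to $\cZ_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are standard. As a simplicial $W$-algebra, $W_{m+1}$ is a homotopy fibre product $W_m\times_{k\oplus k[1]}k$. Passing to $\infty$-categories of perfect complexes on the base changes of $\cZ$ preserves this fibre product \cite[\S16.2]{Lurie}. Thus $E$ lifts if and only if its base change to $k\oplus k[1]$ is the trivial deformation of $E_0$. Deformations of $E_0$ over $k\oplus k[1]$ are classified by $\Ext^2(E_0,E_0)$, naturally with respect to $k$-linear exact functors. This defines $\ob(E)$, and (1) follows because $F$ commutes with base change.

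By the main theorem of \cite{LOtraces}, lifting $E$ is obstructed by a class in $\Ext^2(E_0,E_0)$ whose trace is the obstruction to lifting $\det E$. This gives (2).
\end{proof}

Let $HH^i(X_0)=\Ext^i(\cO_\Delta,\cO_\Delta)$. A class $\xi\in HH^2(X_0)$ acts on each line bundle $L_\lambda$ by an element $\xi(\lambda)\in\Ext^2(L_\lambda,L_\lambda)=H^2(X_0,\cO)\simeq k$.

\begin{lemma}\label{lem:detect}
One has $HH^1(X_0)=0$. Let $a$ be a nonzero polynomial of degree at most $2$ on $\Pic(X)\otimes\F_p$, and let $\xi\in HH^2(X_0)$. If $\xi(\lambda)=0$ for all $\lambda\in\Pic(X)$ with $a(\lambda)\neq0$, then $\xi=0$.
\end{lemma}

\begin{proof}
The local Ext sheaves of $\cO_\Delta$ are the $\bigwedge^jT_{X_0}$. The local-to-global spectral sequence and Lemma~\ref{lem:prime}(3) give $HH^1(X_0)=0$ and $\dim HH^2(X_0)\leq\dim HT^2(X_0)$.

The powers $\cO_\Delta\to\Delta_*\Omega^j[j]$ of the universal Atiyah class, followed by contraction, define a linear map $I:HT^2(X_0)\to HH^2(X_0)$. With suitable signs, $I(\gamma)(\lambda)=f_\gamma(\lambda)$. A polynomial over $k$ of degree less than $p$ that vanishes on $\F_p^{21}$ is zero. So Lemma~\ref{lem:prime}(4) shows that $I$ is injective, and it is then bijective by the dimension bound.

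Write $\xi=I(\gamma)$. The polynomial $af_\gamma$ has degree at most $4<p$ and vanishes on $\F_p^{21}$. Hence $f_\gamma=0$, and $\gamma=0$.
\end{proof}

\subsection{Lifting Fourier--Mukai kernels}

\begin{proposition}\label{prop:lifting}
Let $\Psi\in\Aut(D^b(X_0))$ have type $h$, where $h\in O(\Lambda_0)$ and $h(M)=M$. Then the kernel $\cK_0$ of $\Psi$ lifts to a perfect complex on $\cX\times_W\cX$, and the lift is unique up to isomorphism.
\end{proposition}

\begin{proof}
For $\lambda\in\Pic(X)$, the vector $w(\lambda)$ lies in
\[
 M_{(p)}=\Z_{(p)}\alpha\oplus\Pic(X)_{(p)}\oplus\Z_{(p)}\beta .
\]
We have $w(\lambda+\mu)-w(\lambda)-w(\mu)+w(0)=(\lambda,\mu)\beta$, and $(\lambda,\mu)$ can be chosen prime to $p$. It follows that the $w(\lambda)$ span $M_{(p)}$, and so do the $h(w(\lambda))$. Let $a(\lambda)$ be the coefficient of $\alpha$ in $h(w(\lambda))$. Then $a$ is a polynomial of degree at most $2$ over $\Z_{(p)}$ that is nonzero modulo $p$.

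By Lemma~\ref{lem:rank}, $\Psi(L_\lambda)$ has rank $a(\lambda)^n$, and its first Chern class lies in $\Pic(X)_\Q$. As $\Pic(X)$ is primitive in $\Pic(X_0)$, the line bundle $\det\Psi(L_\lambda)$ extends to $\cX$.

Suppose that $\cK_0$ has been lifted to $\cK_m$ on $(\cX\times_W\cX)_m$. Convolution with $\cK_0$ is an equivalence, so it identifies $HH^i(X_0)$ with $\Ext^i(\cK_0,\cK_0)$. Let $\xi\in HH^2(X_0)$, acting on the source, correspond to $\ob(\cK_m)$. For $\lambda\in\Pic(X)$, put
\[
 E_\lambda=R\mathrm{pr}_{2*}\bigl(\cK_m\otimes\mathrm{pr}_1^*L_\lambda\bigr).
\]
This is a lift of $\Psi(L_\lambda)$ to $\cX_m$. Since $L_\lambda$ is defined on $\cX$, Lemma~\ref{lem:obstruction}(1) gives
\begin{equation}\label{eq:ob}
 \ob(E_\lambda)=\Psi(\xi(\lambda)).
\end{equation}

Assume that $a(\lambda)$ is prime to $p$. The space $\Ext^2(\Psi L_\lambda,\Psi L_\lambda)\simeq H^2(X_0,\cO)$ is one-dimensional. The composition of the natural map $H^2(X_0,\cO)\to\Ext^2(\Psi L_\lambda,\Psi L_\lambda)$ with the trace is multiplication by the rank, so the trace is bijective. Because $H^1(X_0,\cO)=0$, a line bundle on $\cX_m$ is determined by its restriction to $X_0$. Hence $\det E_\lambda$ extends to $\cX$. By Lemma~\ref{lem:obstruction}(2), $E_\lambda$ lifts to $\cX_{m+1}$, and \eqref{eq:ob} gives $\xi(\lambda)=0$.

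Lemma~\ref{lem:detect} now yields $\xi=0$, so $\cK_m$ lifts one step further. The resulting compatible system comes from a perfect complex on $\cX\times_W\cX$ by \cite[Proposition~3.6.1]{Lieblich}.

Let $\cK,\cK'$ be two lifts, and put $C=R\mathrm{Hom}(\cK,\cK')$, a perfect complex of $W$-modules. Then $H^1(C\otimes^Lk)=HH^1(X_0)=0$. By Nakayama's lemma $H^1(C)=0$, so the identity of $\cK_0$ lifts to a morphism $\cK\to\cK'$. Its cone vanishes on the special fibre, hence everywhere by properness.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

We use a unimodular overlattice of $\Lambda_X\oplus\langle2n-2\rangle$. Write $\Lambda_X=H\oplus\Z\tilde\delta$ with $H\simeq\II_{4,20}$. Let $\widehat\Lambda=H\oplus U\simeq\II_{5,21}$, where $U$ has standard basis $u,u'$, and set
\[
 v=u'+(n-1)u,\qquad\tilde\delta=v-(2n-2)u .
\]
Then $v^2=2n-2$, $(u,v)=1$, and $\Lambda_X=v^\perp$. A group of Leech type extends to $\widehat\Lambda$ by fixing $v$. If its coinvariant lattice $S$ has rank $r$, then $r\leq21$, and $K=\widehat\Lambda^G$ has signature $(5,21-r)$ and discriminant form $-q_S$.

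\subsection{Realizing groups of Hodge isometries}

Let $Y$, $X$, $G$, and $S$ be as in Theorem~\ref{thm:realization}. Choose $p$ as in \S\ref{sec:reduction}, with the further condition $p\nmid|G|$.

The lattice $S$ is a negative-definite sub-Hodge structure of $\Lambda_X$, so $S\subset M$. Let $G$ act on $\Lambda_0\otimes\Q$ by the given action on $M$ and trivially on $M^\perp$. Over $\Q_l$ with $l\neq p$, this is the given action on $\Lambda_X\otimes\Q_l$. By \eqref{eq:local}, $G$ preserves $\Lambda_0$ and acts trivially on $A_{\Lambda_0}$. Its coinvariant lattice is still $S$, because $M$ is primitive in $\Lambda_0$. The fixed lattice $\Lambda_0^G$ has signature $(2,23-r)$. In particular, it is indefinite of rank at least $4$.

\begin{lemma}\label{lem:delta}
There is $\theta\in\tO(\Lambda_0)$ such that $\theta G\theta^{-1}$ fixes $\tilde\delta$.
\end{lemma}

\begin{proof}
Since $\Lambda_X\to S^\vee$ is surjective, some $x\in\Lambda_X$ has the same projection to $S^\vee$ as $u$. Then $u-x\in K$ and $(u-x,v)=1$. Thus $(v,K)=\Z$.

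By Lemma~\ref{lem:embedding}, $S\simeq S_G(\Leech)(-1)$. The lattices $K$ and $\Leech^G(-1)\oplus U$ have the same rank and discriminant form. Their negative indices are $21-r$ and $25-r$, so they also have the same determinant. By Lemma~\ref{lem:nikulin}(2), $K\otimes\Z_l$ contains a hyperbolic plane $\langle e,f\rangle$ for every $l$. It is therefore spanned by isotropic vectors, namely $e$, $f$, and $y+e-\frac12y^2f$ for $y\perp e,f$. As $(v,K)=\Z$, there is an isotropic $u_l\in K\otimes\Z_l$ with $(u_l,v)=1$. For $l\neq p$, put
\[
 \delta_l=v-(2n-2)u_l\in\Lambda_X^G\otimes\Z_l=\Lambda_0^G\otimes\Z_l .
\]
Then $\delta_l^2=2-2n$, and $\delta_l-\tilde\delta=(2n-2)(u-u_l)$ with $u-u_l\in\Lambda_0\otimes\Z_l$.

As $p\nmid|G|$, the lattice $M^G\otimes\Z_p$ is an orthogonal summand of $M\otimes\Z_p$. It is unimodular of rank $23-r\geq2$, so it represents the unit $2-2n$.

Lemma~\ref{lem:cassels} now gives $\delta'\in\Lambda_0^G$ with $\delta'^2=2-2n$ and $\delta'\equiv\tilde\delta\pmod{(2n-2)\Lambda_0}$. Consequently $(\delta',\Lambda_0)=(2n-2)\Z$. The vector $\delta'$ is primitive, because an integer dividing it divides $2n-2$ and hence $\tilde\delta$. By Lemma~\ref{lem:eichler}(2), there is $\theta\in\tO(\Lambda_0)$ with $\theta(\delta')=\tilde\delta$.
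\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Take $\theta$ as in Lemma~\ref{lem:delta}. The group $G'=\theta G\theta^{-1}$ acts faithfully on $N=\tilde\delta^\perp$ and trivially on $A_N$, and its coinvariant lattice is $\theta(S)$. Proposition~\ref{prop:surface} gives a homomorphism $g'\mapsto\Phi_{g'}$ from $G'$ to $\Aut(D^b(Y_0))$. By Lemma~\ref{lem:types}(1), there is $\Theta\in\Aut(D^b(X_0))$ of type $\theta$. Put
\[
 \Psi_g=\Theta^{-1}\circ\bigl(\Phi_{\theta g\theta^{-1}}\bigr)^{[n]}\circ\Theta\qquad(g\in G).
\]
Then $g\mapsto\Psi_g$ is a homomorphism, and $\Psi_g$ has type $g$ by Lemma~\ref{lem:types}(2).

Each $g$ preserves $M$. By Proposition~\ref{prop:lifting}, the kernel of $\Psi_g$ has a unique lift $\cK_g$ to $\cX\times_W\cX$. Convolution commutes with base change, so uniqueness gives $\cK_g\circ\cK_h\simeq\cK_{gh}$ and $\cK_1\simeq\cO_\Delta$. After base change to $\CC$, these kernels define a homomorphism $G\to\Aut(D^b(X))$.

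The image of $g$ acts on $l$-adic cohomology as $\Psi_g$ does, so it has type $g$. Finally, $\det g=1$ by Lemma~\ref{lem:embedding}, since $\Co_0$ is perfect. Hence $\rho$ sends the image of $g$ to $g$.
\end{proof}

Following \cite[Definition~2.4]{FWZ}, say that $S$ contains a numerical wall if some $\eta\in\widehat\Lambda\cap(\Q v+S_\Q)$ with $\eta\notin\Q v$ satisfies $\eta^2\geq-2$ and $0\leq(\eta,v)\leq v^2/2$. These are the walls along which the sigma model is expected to be singular \cite[\S2.2]{Volpato}.

\begin{corollary}\label{cor:walls}
For $n\geq15$, the surjectivity of $\Lambda_X\to S^\vee$ in Theorem~\ref{thm:realization} may be replaced by the assumption that $S$ contains no numerical wall.
\end{corollary}

\begin{proof}
We argue as in \cite[Proposition~3.3]{FWZ}. Write $(v,K)=a\Z$ with $a>0$, and suppose $a>1$. Put $j=\lfloor a/2\rfloor$, so that $\frac13\leq\frac ja\leq\frac12$. By Lemma~\ref{lem:embedding} and \cite[Lemma~3.6]{FWZ}, every class in $A_S$ has a representative $y$ with $-y^2\leq\max\{6,r/3\}\leq7$. Choose such a $y$ in the class glued to $\frac jav\in K^\vee$. Then $\eta=\frac jav+y\in\widehat\Lambda$, and $y\neq0$ because $v$ is primitive. Moreover, $\eta^2\geq\frac{2n-2}9-7>-4$. As $\eta^2$ is even, this is a numerical wall, contrary to the assumption.

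So $(z,v)=1$ for some $z\in K$. Every element of $S^\vee$ is the projection of some $x\in\widehat\Lambda$, and hence of $x-(x,v)z\in\Lambda_X$.
\end{proof}

\subsection{Subgroups of the Conway group}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (2). Put $S=S_G(\Leech)(-1)$ and $F=\Leech^G(-1)$, so that $r=\rk S\leq21$. The lattice $F\oplus\langle2-2n\rangle$ is negative definite of rank $25-r\geq4$. By Lemma~\ref{lem:nikulin}(1), there is a lattice $F'$ of signature $(4,21-r)$ with discriminant form $q_F\oplus q_{\langle2-2n\rangle}$. Glue $S$ and $F'$ along the anti-isometry $A_S\simeq A_F$. The result is a lattice $\Lambda'$ of signature $(4,21)$ with discriminant form $q_{\langle2-2n\rangle}$. The action of $G$ extends to $\Lambda'$ by the identity on $F'$. It is trivial on $A_{\Lambda'}$, and its coinvariant lattice is $S$. The map $\Lambda'\to S^\vee$ is surjective, because all of $A_S$ is used in the gluing. Also $r+\ell(A_S)\leq r+\rk F=24$.

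It remains to identify $\Lambda'$ with the lattice of a Hilbert scheme. Glue $\Lambda'$ with a vector $v'$ of norm $2n-2$ to obtain $\widehat\Lambda'\simeq\II_{5,21}$. Since $\rk F'\geq4$, there are $t_1,t_2\in F'$ such that $t_1,t_2,v'$ are linearly independent in $\widehat\Lambda'/l\widehat\Lambda'$ for each prime $l\mid2n-2$. Choose $x_1,x_2\in F'$ spanning a positive plane, and replace $t_i$ by $t_i+m(2n-2)x_i$ with $m$ large. Then the saturation $T\subset F'$ of $\Z t_1+\Z t_2$ is positive definite. The sublattice $T\oplus\Z v'$ is primitive in $\widehat\Lambda'$. At primes dividing $2n-2$ this holds by construction, and at the other primes $v'$ spans an orthogonal summand.

By \cite{ShiodaInose}, there is a K3 surface $Y$ of Picard number $20$ with transcendental lattice $T_Y\simeq T$. Put $X=Y^{[n]}$. The sublattice $T_Y\oplus\Z v$ of $\widehat\Lambda=H\oplus U$ is primitive. A primitive embedding of a positive-definite lattice of rank $3$ into $\II_{5,21}$ is unique up to isometry \cite[Theorem~1.14.4]{Nikulin}. Hence there is an isometry $\widehat\Lambda'\to\widehat\Lambda$ sending $v'$ to $v$ and $T$ to $T_Y$. It identifies $\Lambda'$ with $\Lambda_X$. The group $G$ fixes $T_Y$ pointwise, so it acts by Hodge isometries. Theorem~\ref{thm:realization} gives (1) and the last assertion.

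Assume (1). We recall the argument of \cite{GHV,Volpato}. By Lemma~\ref{lem:nikulin}(1), there is a lattice $K'$ of signature $(1,25-r)$ with the discriminant form of $K$. Gluing $S$ and $K'$ gives $\II_{1,25}$, on which $G$ acts with fixed lattice $K'$. Since $S$ has no roots, $K'\otimes\R$ contains a vector of positive norm orthogonal to no root. So $G$ preserves a Weyl chamber. By \cite{Conway}, it fixes the Weyl vector $z$ of this chamber, which is isotropic and satisfies $z^\perp/\Z z\simeq\Leech(-1)$. The lattice $S$ embeds equivariantly in $z^\perp/\Z z$ and spans its coinvariant space. Thus $G$ embeds in $\Co_0$ with fixed lattice of rank $24-r\geq3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
The group $M_{24}\subset\Co_0$ permutes the $24$ coordinates of $\Leech$. It has subgroups $M_{22}$, $M_{11}$, and $A_8$ with orbit lengths $1+1+22$, $1+11+12$, and $1+8+15$, so their fixed lattices have rank $3$. The groups $U_3(5)$ and $U_4(3)$ also occur with fixed lattices of rank $3$ \cite[Table~1]{HoehnMason}. Now apply Theorem~\ref{thm:main}.
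\end{proof}

The smallest nontrivial representations of $M_{22}$ and $M_{23}$ have degrees $21$ and $22$ \cite{Atlas}, and a finite subgroup of $O(a,b)$ is conjugate into $O(a)\times O(b)$. Hence $M_{22}$ has no nontrivial isometric action on the Mukai lattice of a K3 surface or on $H^2(X,\Z)$, and $M_{23}$ has none on $\Lambda_X$.

\begin{thebibliography}{99}

\bibitem{Beckmann} T.~Beckmann, \emph{Derived categories of hyper-K\"ahler manifolds: extended Mukai vector and integral structure}, Compos. Math. 159 (2023); arXiv:2103.13382.

\bibitem{Bridgeland} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem{BKR} T.~Bridgeland, A.~King, and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem{Cassels} J.~W.~S.~Cassels, \emph{Rational Quadratic Forms}, Academic Press, 1978.

\bibitem{Conway} J.~H.~Conway, \emph{The automorphism group of the $26$-dimensional even unimodular Lorentzian lattice}, J. Algebra 80 (1983).

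\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, and R.~A.~Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DolgachevKeum} I.~Dolgachev and J.~Keum, \emph{Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic}, Ann. of Math. 169 (2009).

\bibitem{Fakhruddin} N.~Fakhruddin, \emph{On the Chow groups of supersingular varieties}, Canad. Math. Bull. 45 (2002).

\bibitem{Fogarty} J.~Fogarty, \emph{Algebraic families on an algebraic surface II}, Amer. J. Math. 95 (1973).

\bibitem{FWZ} J.~Fu, S.~Wang, and Z.~Zheng, \emph{A proof of Mongardi's conjecture on finite symplectic group actions on hyperk\"ahler manifolds of $K3^{[n]}$ type}, arXiv:2610.11109.

\bibitem{FWZStable} J.~Fu, S.~Wang, and Z.~Zheng, \emph{Finite symplectic automorphisms of hyperk\"ahler manifolds of $K3^{[n]}$-type act trivially on discriminant groups}, arXiv:2610.35916.

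\bibitem{FuLi} L.~Fu and Z.~Li, \emph{Supersingular irreducible symplectic varieties}, arXiv:1808.05851.

\bibitem{GHV} M.~Gaberdiel, S.~Hohenegger, and R.~Volpato, \emph{Symmetries of K3 sigma models}, Commun. Number Theory Phys. 6 (2012).

\bibitem{GHS} V.~Gritsenko, K.~Hulek, and G.~K.~Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem{Haiman} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem{HoehnMason} G.~H\"ohn and G.~Mason, \emph{The 290 fixed-point sublattices of the Leech lattice}, J. Algebra 448 (2016).

\bibitem{HLT} K.~Honigs, M.~Lieblich, and S.~Tirabassi, \emph{Fourier--Mukai partners of Enriques and bielliptic surfaces in positive characteristic}, arXiv:1708.03409.

\bibitem{Huybrechts} D.~Huybrechts, \emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, Adv. Stud. Pure Math. 69 (2016).

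\bibitem{Krug} A.~Krug, \emph{Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles}, Math. Ann. 371 (2018).

\bibitem{Langton} S.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).

\bibitem{Lieblich} M.~Lieblich, \emph{Moduli of complexes on a proper morphism}, J. Algebraic Geom. 15 (2006).

\bibitem{LOpartners} M.~Lieblich and M.~Olsson, \emph{Fourier--Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem{LOtraces} M.~Lieblich and M.~Olsson, \emph{Deformation theory of perfect complexes and traces}, arXiv:2104.12736.

\bibitem{Lurie} J.~Lurie, \emph{Spectral Algebraic Geometry}, version of February 2018.

\bibitem{MarquandMuller} L.~Marquand and S.~Muller, \emph{Finite groups of symplectic birational transformations of IHS manifolds of OG10 type}, Forum Math. Sigma 13 (2025).

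\bibitem{Mongardi} G.~Mongardi, \emph{Towards a classification of symplectic automorphisms on manifolds of $K3^{[n]}$ type}, Math. Z. 282 (2016).

\bibitem{Mukai} S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988).

\bibitem{Nikulin} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem{Ogus} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque 64 (1979).

\bibitem{Ploog} D.~Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007).

\bibitem{Rienks} W.~Rienks, \emph{On the deformation theory of Fourier--Mukai transforms between Calabi--Yau varieties}, arXiv:2408.06188.

\bibitem{Shimada} I.~Shimada, \emph{Transcendental lattices and supersingular reduction lattices of a singular K3 surface}, Trans. Amer. Math. Soc. 361 (2009).

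\bibitem{ShiodaInose} T.~Shioda and H.~Inose, \emph{On singular K3 surfaces}, in Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977.

\bibitem{Taelman} L.~Taelman, \emph{Derived equivalences of hyperk\"ahler varieties}, Geom. Topol. 27 (2023).

\bibitem{Volpato} R.~Volpato, \emph{Some comments on symmetric orbifolds of K3}, arXiv:1902.11093.

\bibitem{Zheng} Z.~Zheng, \emph{A lemma on Leech-like lattices}, preprint, 2025.

\end{thebibliography}

\end{document}
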